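# Dense shrimps and transient chaos in the four-dimensional Chua model: an analytic proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, without computer assistance, that the four-dimensional Chua model with cubic nonlinearity has infinitely many shrimp-shaped domains at positive parameter values. They are dense in an open subset of the $(a,b)$ plane, for every $d>0$ if $c$ is large and for every $c>1$ if $d$ is small. Their endoskeletons consist of exactly two saddle-node curves, with one cusp, and two period-doubling curves, which cross once. Transient chaos occurs on an open and dense part of the same set, and infinitely many stable cycles coexist on a residual part. These structures are created by the fourth variable, in a region where the three-dimensional model has planar dynamics.

**Keywords:** Chua model; shrimps; homoclinic tangency; transient chaos.

## 1. Introduction

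Periodic windows in the parameter planes of dissipative systems often have the shape called a shrimp [1] or crossroad area [2]. Its standard model is the composition of two quadratic maps [3–5]. Gonchenko, Li and Turaev [6] proved that this model appears when two homoclinic tangencies of a strongly dissipative saddle unfold independently. Such pairs arise in two-parameter unfoldings of a single tangency [7] and near periodically forced figure-eight loops [8]. To apply this theory to a given autonomous equation, one must find the tangencies and show that the equation's own parameters unfold them.

For the three-dimensional Chua equation with cubic nonlinearity, analytic work includes the Takens–Bogdanov [9] and zero-Hopf [10] bifurcations. Hoff, da Silva, Manchein and Albuquerque [11] studied a four-dimensional extension numerically. They found shrimps organized by four bifurcation curves, saw them appear as the extra parameter $d$ increases from zero, and reported transient chaos. To our knowledge, neither the shrimps nor the chaos of that model have been proved for $d>0$.

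This Letter proves both, and shows that shrimps with the four-curve endoskeleton are dense in an open parameter set. The new ingredient is an explicit return map for a figure-eight loop coupled to a slow linear feedback, in which a tangency and its unfolding can be computed by hand. That a weakly damped mode can make Takens–Bogdanov dynamics chaotic is familiar from convection models [12]. The passage from a tangency to shrimps follows the ideas of [6,7]. We prove the version we need, because our family is fixed and has a symmetry.

Section 2 gives the model and the tools, Section 3 the theorem and its proof, and Section 4 the conclusions.

## 2. The four-dimensional model

The equations are

$$
\dot x=a\big(y+\tfrac15(x-x^3)\big),\quad \dot y=bx-y+z+w,\quad \dot z=-cy+w,\quad \dot w=-dy. \tag{1}
$$

They are invariant under a change of sign of all four variables. Let $c\ge c_0>1$ and $d>0$. The polynomial $s^3+s^2+(c+d)s+d$ is increasing and changes sign on $(-1,0)$. It therefore factors as

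$$(s+\gamma)\big(s^2+(1-\gamma)s+q\big),\qquad 0<\gamma<1,\quad \gamma q=d.$$

Evaluation at $s=-1$ gives $c=(1-\gamma)(q+\gamma)$, so $q-c=\gamma(q+\gamma-1)>0$. Setting $p=1/q$ and $\kappa=q\gamma^2$, we have

$$
0<p<1/c_0,\qquad 0<\gamma^2<\kappa<d^2/c. \tag{2}
$$

Put $\beta=ab$, $y_1=ay$, $y_2=\dot y_1$ and $w_1=aw-\gamma\big(y_2+(1-\gamma)y_1-\beta x\big)$. Differentiation gives

$$
\dot y_2=\beta\dot x-(1-\gamma)y_2-qy_1-\beta\gamma x+w_1,\qquad \dot w_1=-\gamma w_1+\beta\gamma^2x.
$$

Replace $(a,b)$ by parameters $(\varepsilon,m)$ defined by

$$
\beta=q-\varepsilon^2m,\qquad a=5(\gamma+\varepsilon^2/\beta). \tag{3}
$$

For bounded $m$ and small $\varepsilon>0$, this is a regular change of parameters with $a,b>0$. With $\tau=\varepsilon t$ and $\sqrt{a\beta/5}\,(x,y_1,y_2,w_1)=(\varepsilon X,\varepsilon^2Y,\varepsilon^3Z,\varepsilon^3W)$, system (1) becomes exactly

$$
\begin{aligned}
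X'&=Y+(\gamma/\varepsilon)X+(\varepsilon/\beta)(X-X^3),\\
Y'&=Z,\\
\varepsilon Z'&=-(1-\gamma)Z-\varepsilon mY+X-X^3+W,\\
W'&=-(\gamma/\varepsilon)W+\kappa GX.
\end{aligned} \tag{4}
$$

Here $1/\beta=p/(1-p\varepsilon^2m)$ and $G=(1-p\varepsilon^2m)/\varepsilon^3>0$. We treat $p,\gamma,\kappa$ as independent. We first fix a short interval of small positive $\varepsilon$, and then take $\gamma$ and $\kappa$ small.

We use three standard results.

**(F) Slow manifold [13].** Given $R$ and a ball in phase space, for small $\varepsilon$ and then small $\gamma,\kappa$, system (4) has an attracting, locally invariant $C^R$ graph $Z=\Psi(X,Y,W)$. It has a smooth stable fibration, depends smoothly on the parameters, and can be chosen odd. We work on this graph.

**(T) Takens normal form [14–16].** Given $r$, the following holds for large $R$. Suppose an odd $C^R$ family of vector fields in $\mathbb R^3$ has, at one parameter value, eigenvalues at the origin in the ratio $1:-\rho:0$, the first being positive, with $1<\rho<1+1/R$. This condition excludes resonances of order at most $R$. Then, after a positive time change, the family takes the local form

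$$
u'=u,\qquad v'=-\rho(\omega)v,\qquad \omega'=g(\omega) \tag{5}
$$

in odd coordinates that are $C^r$ jointly with the parameters. Similarly, a saddle of a $C^R$ family of surface maps, with multipliers $|\lambda|<1<|\Lambda|$, is $C^r$ linearizable with parameters if its *modulus*

$$\vartheta=-\ln|\lambda|/\ln|\Lambda|$$

lies in $(1,1+1/R)$.

**(N) Newhouse intervals [17–19].** Suppose a smooth one-parameter family of surface diffeomorphisms unfolds, with nonzero speed, a quadratic homoclinic tangency of a saddle with $|\lambda\Lambda|<1$. Then there are intervals arbitrarily nearby in which, for a dense set of parameters, the same saddle has a quadratic homoclinic tangency unfolding with nonzero speed.

Below, "smooth" means $C^r$ with $r$ sufficiently large. Only finitely many derivatives are needed, so $R$ is fixed before $\varepsilon$.

## 3. Results

A *shrimp of accuracy $\nu$* is a domain in the $(a,b)$ plane with coordinates $(M_1,M_2)\in[-3,3]^2$, on which some Poincaré map, in suitable coordinates $|z|\le1$, $|s|\le3$, is $\nu$-close to

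$$
(z,s)\mapsto\big(0,\;M_2-(M_1-s^2)^2\big). \tag{6}
$$

Closeness is in $C^4$, jointly in variables and parameters. The *endoskeleton* is the bifurcation set of the fixed points of this Poincaré map.

**Theorem.** *For every $c_0>1$ there is $\eta>0$ with the following property. If $c\ge c_0$ and $0<d\le\eta\sqrt c$, the quadrant $a,b>0$ contains a nonempty open set $\mathcal N$ such that:*

1. *Every nonempty open subset of $\mathcal N$ contains shrimps of every accuracy and of arbitrarily long period.*
2. *The endoskeleton of each sufficiently accurate shrimp consists of exactly four curves. Two are saddle-node curves, with exactly one cusp between them. Two are nondegenerate period-doubling curves, which meet exactly once, transversally.*
3. *System (1) has a horseshoe throughout $\mathcal N$, and infinitely many stable cycles on a residual subset of $\mathcal N$.*
4. *On an open and dense subset of $\mathcal N$ there is transient chaos: some open subset of $\mathbb R^4$ contains a horseshoe, while almost every solution starting in it converges to one of three stable cycles.*

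### 3.1. The endoskeleton

**Lemma 1.** *Assertion 2 holds.*

*Proof.* The fixed points of (6) form a surface parametrized by $s_1=s$ and $s_2=M_1-s^2$. It projects to the parameter plane by

$$M_1=s_2+s_1^2,\qquad M_2=s_1+s_2^2.$$

For $|M_i|\le3$ these equations force $|s_i|<2.4$. The multipliers are $0$ and $4s_1s_2$.

The multiplier is $1$ at $(s_1,s_2)=(t/2,1/(2t))$, $t\ne0$. These two branches form the singular set of the projection, and along them

$$\frac{d}{dt}(M_1,M_2)=\frac{t^3-1}{2t^3}\,(t,1).$$

The only zero is the simple zero $t=1$. Thus all singular points are folds, except for one Whitney cusp over $(3/4,3/4)$.

The multiplier is $-1$ on the two branches of $4s_1s_2=-1$. These doublings are nondegenerate, since a composition of quadratic maps has negative Schwarzian derivative. With $\Sigma=s_1+s_2$, the branches project to

$$M_1+M_2=\Sigma^2+\Sigma+\tfrac12,\qquad M_1-M_2=\pm(\Sigma-1)\sqrt{\Sigma^2+1}.$$

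A common point of the two curves, with parameters $\Sigma$ and $\Sigma'$, requires $\Sigma'=\Sigma$ or $\Sigma'=-1-\Sigma$. The first case gives $\Sigma=1$, where the tangent vectors $(3,\pm\sqrt2)$ are independent. The second requires

$$(\Sigma-1)\sqrt{\Sigma^2+1}=(\Sigma+2)\sqrt{(\Sigma+1)^2+1}.$$

Signs exclude this on $[-2,1]$, and comparison of the factors excludes it elsewhere.

Along each of the four branches, each $M_i$ is either monotone in $s_1$ or positive and strictly convex. Each branch therefore meets the square in one arc and leaves it transversally. Folds, cusps, nondegenerate doublings and transverse crossings persist under $C^4$-small perturbations. The Jacobian determinant remains small, so there are no other fixed-point bifurcations. ∎

### 3.2. The limit without feedback

For $\gamma=\kappa=0$ the variable $W$ is constant. Expanding the invariance equation for $\Psi$ gives the planar systems

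$$
\begin{aligned}
X'&=Y+\varepsilon p(X-X^3)+O(\varepsilon^2),\\
Y'&=X-X^3+W+\varepsilon(3X^2-1-m)Y+O(\varepsilon^2).
\end{aligned} \tag{7}
$$

In particular, for $d=0$ this part of phase space contains no horseshoe and no period-doubling. The loop in the next lemma is the usual one of the symmetric Takens–Bogdanov bifurcation [9]. We also need the direction in which $W$ splits it.

**Lemma 2.** *For small $\varepsilon>0$, uniformly in $p\in[0,1/c_0]$, there is $m_0=\frac75(1-p)+O(\varepsilon)$ at which the plane $W=0$ contains homoclinic loops $\pm\Gamma$ to the origin, with $\int_\Gamma X\,d\tau>0$. The loop $\Gamma$ splits with nonzero speed in $m$ and in $W$. Increasing $W$ moves the unstable separatrix to the outside of the loop. The saddle index at the origin is*

$$\rho_0=1+\tfrac{12}5(1-p)\varepsilon+O(\varepsilon^2),\qquad \partial_\varepsilon\rho_0>0.$$

*Proof.* At $\varepsilon=0$, system (7) has energy $Y^2/2-X^2/2+X^4/4-WX$. Let $J(W)$ and $K(W)$ be the integrals of $1$ and $X^2$ over the interior of its right loop. By Melnikov's formula and Green's theorem, the energy of the unstable separatrix exceeds that of the stable one by

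$$\varepsilon\big[3(1-p)K(W)-(1-p+m)J(W)+O(\varepsilon)\big],$$

with a smooth remainder. At $W=0$ the loop is $X=\sqrt2\operatorname{sech}\tau$, so

$$J(0)=\tfrac43,\quad K(0)=\tfrac{16}{15},\quad J'(0)=\!\int\! X\,d\tau=\sqrt2\pi,\quad K'(0)=\!\int\! X^3d\tau=\sqrt2\pi.$$

At $\varepsilon=W=0$ the bracket has a simple zero at $m=\frac75(1-p)$. Its $W$-derivative there is $\frac35\sqrt2\pi(1-p)>0$. The implicit function theorem gives $m_0$. The trace at the origin is $-\varepsilon(1-p+m_0)+O(\varepsilon^2)$, which gives $\rho_0$. ∎

Fix $\varepsilon$ in a short interval on which (F) and (T) apply. We may also restrict $p$ to a short interval, since finitely many of these cover $[0,1/c_0]$.

In Sections 3.3 and 3.4, $o(1)$ refers to $\kappa\to0$ with $0<\gamma<\sqrt\kappa$. By (2), this limit holds uniformly as $\eta\to0$. Unless stated otherwise, estimates hold on compact sets and include derivatives in the variables and in the two parameters $\theta,\varepsilon$ introduced next.

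### 3.3. The effect of the fourth variable

**Lemma 3.** *One can replace $m$ by a rescaled parameter $\theta$ so that the Poincaré map near $\pm\Gamma$, taken modulo the symmetry, is $F:(x,y)\mapsto(\bar x,\bar y)$ in new coordinates, where*

$$
\begin{gathered}
h=\theta-x+By+o(1),\qquad \xi=1+x+B'y+o(1),\\
\bar x=\operatorname{sgn}(h)\,\xi\,|kh|^{\delta},\qquad \bar y=\operatorname{sgn}(h)\,k^{-1}|kh|^{\rho}.
\end{gathered} \tag{8}
$$

*Here $B,B'$ are smooth functions of $(\varepsilon,p)$ with $B+B'\neq0$, and $\rho=\rho_0+o(1)$. The positive numbers $k\asymp\kappa$ and $\delta\asymp\gamma+\kappa$ have logarithms with bounded parameter derivatives. An orbit changes loop exactly when $h<0$.*

*Proof.* Use the coordinates (5), normalized so that $\Gamma$ leaves through $(1,0,0)$ and returns through $(0,1,0)$, and so that $\omega=W$ on the $\omega$-axis.

*The function $W$.* When $\gamma=\kappa=0$, we have $g=0$ and $W(u,v,\omega)$ is a first integral. Hence $W(u,0,\omega)=W(0,v,\omega)=\omega$. Differentiating the invariance relation gives

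$$\partial_uW(0,v,\omega)=e^t\,\partial_uW(0,e^{-\rho t}v,\omega)=O(e^{(1-\rho)t}).$$

Since $\rho>1$, letting $t\to\infty$ shows that $\partial_uW(0,v,\omega)=0$.

*The global passage.* Let $\Pi:(v,\omega)\mapsto(\bar u,\bar\omega)$ be the flow map from $\{u=1\}$ to $\{v=1\}$ along $\Gamma$, and let $M=\bar u(0,0)$. By Lemma 2, $M$ can replace $m$ as a parameter. When $\kappa=0$, the $u$- and $v$-axes lie in the invariant surface $W=0$. Thus $\Pi$ vanishes at $v=\omega=M=\kappa=0$ for every small $\gamma$.

At $\gamma=0$, its linear part in $(v,\omega,M,\kappa)$ is

$$
\bar u=M-A\omega+Bv,\qquad \bar\omega=\omega+\kappa N+B_1v,\qquad N=G\!\int_\Gamma X\,d\tau>0. \tag{9}
$$

Here $A>0$ by Lemma 2, because the outside of $\Gamma$ on $\{v=1\}$ is $u<0$. For the second formula, let $[0,\tau_*]$ be the time interval of the passage. Integrating $W'=\kappa GX$ gives

$$W(\bar u,1,\bar\omega)-W(1,v,\omega)=\kappa G\!\int_0^{\tau_*}\!X\,d\tau.$$

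Integrating along the two axes gives

$$W(1,0,0)=\kappa G\!\int_{-\infty}^0\!X\,d\tau,\qquad W(0,1,0)=-\kappa G\!\int_{\tau_*}^\infty\!X\,d\tau.$$

Linearizing these identities and using $\partial_uW(0,1,0)=0$ yields (9).

Put $k=\kappa AN$ and $M=k\theta$. Write $(v,\omega)=(ky,\kappa Nx)$ on the first section and $(u,\omega)=(kh,\kappa N\xi)$ on the second. Taylor's formula gives the first line of (8). Since $\Pi$ is a local diffeomorphism, $B+B'\ne0$.

*The local passage.* On the $\omega$-axis $X/W<0$, because this axis is close to the curve of saddles of (7). The last equation of (4) therefore gives

$$g(\omega)=-\omega\big(\gamma g_1(\omega)+\kappa g_2(\omega)\big),$$

with $g_1,g_2$ smooth, even and positive. Put $\delta=-g'(0)$ and $\rho=\rho(0)$. The substitutions

$$\tilde\omega=\omega\exp\!\int_0^\omega\!\Big(\frac{-\delta}{g(s)}-\frac1s\Big)ds,\qquad \tilde v=v\exp\!\int_0^\omega\!\frac{\rho(s)-\rho}{g(s)}\,ds$$

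make (5) linear, with rates $1,-\rho,-\delta$.

For $\omega=O(\kappa)$, the two exponents are $O(\kappa^2)$ and $O(\kappa^2/\delta)=O(\kappa)$, including derivatives in the rescaled variables. Passing to these coordinates and to the section $\tilde v=1$ thus preserves the first line of (8). The linear passage takes time $-\ln|kh|$ and ends at $u=\operatorname{sgn}h$. Applying the symmetry when $h<0$ gives the second line. ∎

Since $\delta=O(\sqrt\kappa)$, we have $\delta\ln k\to0$. Consequently, wherever $h$ is bounded away from zero,

$$
F(x,y)=\big(\operatorname{sgn}(h)(1+x+B'y),\,0\big)+o(1). \tag{10}
$$

### 3.4. A homoclinic tangency

Close to $h=0$, the map behaves very differently from (10). It has a saddle where $h$ is exponentially small and a fold where $h\asymp\delta$.

**Lemma 4.** *For small $\eta$ and $\theta\in[0.45,0.55]$, the map $F$ has a saddle $P$ with $\Lambda<-1$, whose modulus tends uniformly to $\rho_0$. On a curve $\theta=\frac12+o(1)$, this saddle has a quadratic homoclinic tangency, unfolding with nonzero speed in $\theta$, and also a transverse homoclinic orbit.*

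*Proof. The saddle.* Call a function *flat* if it is $O(e^{-C/\delta})$, together with its derivatives, for some $C>0$. Take $|y|\le y_0$, with $y_0$ small and fixed, and $\bar x\in[0.1,1]$. For $h>0$, write (8) as

$$h(x,y)=k^{-1}t^{1/\delta},\qquad \bar y=k^{-1}t^{\rho/\delta},\qquad t=\bar x/\xi(x,y).$$

Near $h=0$ we have $0.05<t<0.8$, so the first two right-hand sides are flat. Solving for $x$ gives

$$x=x_0(y)+f_1(y,\bar x),\qquad \bar y=f_2(y,\bar x),$$

where $f_1,f_2$ are flat and $x_0(y)=\theta+By+o(1)$ describes the curve $h=0$.

The second iterate of $(y,\bar x)\mapsto(\bar y,x)$ is a contraction, which gives a fixed point $P$. The graph transform for these equations gives

- an unstable manifold $y=\varphi(x)$, for $0.1\le x\le1$, with $\varphi$ flat;
- a stable manifold $x=\psi(y)$, for $|y|\le y_0$, with $\psi-x_0$ flat.

At $P$ we have $t=\theta/(1+\theta)+o(1)$ and

$$DF=\begin{pmatrix}\delta x/h&t\\ \rho y/h&0\end{pmatrix}\left[\begin{pmatrix}-1&B\\1&B'\end{pmatrix}+o(1)\right].$$

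The trace is $-(\delta\theta/h)(1+o(1))$, and the determinant has size $y/h\to0$. Thus $\Lambda\sim-\delta\theta/h$ and $|\lambda|\asymp y/\delta$. It follows that $\delta\ln|\Lambda|+\ln t$ and $\delta\ln|\lambda|-\rho\ln t$ tend uniformly to zero. Hence $\vartheta\to\rho_0$.

*The tangency.* Let $\xi_*=1+\theta+o(1)$ be the value of $\xi$ where the unstable graph meets $h=0$. Consider its arc $h=\delta s$, $1\le s\le2$, on which $\xi=\xi_*-\delta s+o(\delta)$. The image of this arc is

$$x_1=(k\delta)^\delta\xi_*+\delta\big[(1+\theta)\ln s-s+o(1)\big],\qquad y_1=k^{\rho-1}(\delta s)^\rho=o(\delta).$$

The first term of $x_1$ is independent of $s$ and equals $1+\theta+o(1)$. The next four iterations are governed by (10), with limiting abscissas

$$1+\theta\;\mapsto\;-2-\theta\;\mapsto\;-1-\theta\;\mapsto\;-\theta\;\mapsto\;1-\theta.$$

Near $(1+\theta,0)$ we therefore have $F^4(x,y)=(2-x-B'y,0)+o(1)$. Expand $F^4$ about $((k\delta)^\delta\xi_*,0)$. The displacement of the fifth image from the stable manifold is then

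$$
x_5-\psi(y_5)=S_0(\theta,\varepsilon)-\delta\big[(1+\theta)\ln s-s+o(1)\big],\qquad S_0=1-2\theta+o(1).
$$

This function of $s$ has a unique critical point, $s=1+\theta+o(1)$, and it is nondegenerate. The critical value is $1-2\theta+o(1)$ in $C^1$. It vanishes on a curve $\theta=\frac12+o(1)$, with nonzero $\theta$-derivative.

*The transverse orbit.* For parameters on that curve, take the arc of the unstable graph where $h=-k^{-1}t^{1/\delta}$, $\frac14\le t\le\frac12$. Its first two images are $(-\frac32t,0)+o(1)$ and $(1-\frac32t,0)+o(1)$. The second crosses $x=\psi(y)$ transversally near $t=\frac13$. ∎

Since $\rho_0$ increases with $\varepsilon$, the modulus is not constant on the tangency curve. Its derivative along the curve is therefore nonzero at some point. Near that point, $\vartheta$ and the splitting $\mu$ of the tangency are coordinates in the $(a,b)$ plane. Also $1<\vartheta<1+1/R$, so $P$ is dissipative and smoothly linearizable.

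From now on, $c$ and $d$ are fixed.

### 3.5. From tangencies to shrimps

**Lemma 5.** *Suppose $P$ has a transverse homoclinic orbit and a quadratic homoclinic tangency whose splitting $\mu$, together with $\vartheta$, gives local parameter coordinates. Then every neighborhood of this parameter point contains shrimps of every accuracy and of arbitrarily long period.*

*Proof.* Let the parameter point be $(\mu,\vartheta)=(0,\vartheta_*)$. Use coordinates in which $F(U,V)=(\lambda U,\Lambda V)$ near $P$. After scaling them, the excursion along the tangency is

$$Q:(U,1+t)\mapsto\big(Q_1(U,t),Q_2(U,t)\big),$$

with $Q_1(0,0)=1$, $Q_2(0,t)=\mu+Dt^2+O(t^3)$ and $D\ne0$. Invertibility gives $C=\partial_UQ_2(0,0)\ne0$.

The transverse excursion $T$ can be written as $\bar U=T_1(U,\bar V)$, $V=T_2(U,\bar V)$. The numbers $U_T=T_1(0,0)$, $V_T=T_2(0,0)$ and $E=\partial_{\bar V}T_2(0,0)$ are nonzero.

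*The itinerary.* A block $[j,l]$ consists of $j$ linear steps, the excursion $T$, and $l$ more linear steps. Parametrize its orbits by their initial abscissa $\alpha\approx1$ and final ordinate $1+t$. Their initial ordinate and final abscissa are, respectively,

$$
\Lambda^{-j}T_2\big(\lambda^j\alpha,\Lambda^{-l}(1+t)\big),\qquad \lambda^lT_1\big(\lambda^j\alpha,\Lambda^{-l}(1+t)\big). \tag{11}
$$

We use the cyclic itinerary

$$Q,\quad[j,2l],\quad Q,\quad[j+l,l].$$

Both blocks have $n=j+2l$ linear steps, which involve no change of loop. Each of $Q$ and $T$ occurs twice, so the total number of loop changes is even. The resulting map is thus a Poincaré map of the flow itself.

*Choice of parameters.* In the rest of this proof, $o(1)$ refers to $l\to\infty$. Take $j=\vartheta_*l+O(1)$. Since $\Lambda<0$, the parity of $j$ can be chosen so that $CU_T\lambda^l$ and $V_T\Lambda^{-j}$ have the same sign.

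On $\mu=0$, equality of these two numbers is an equation of the form $\vartheta=j/l+O(1/l)$. It has a solution $\vartheta_l\to\vartheta_*$. Let $\chi$ be their common value there, and put

$$\mu=\chi\hat\mu,\qquad \vartheta=\vartheta_l+\hat\vartheta/l.$$

For bounded $(\hat\mu,\hat\vartheta)$, differentiation in these parameters multiplies the powers in (11) by bounded factors. All estimates below therefore include these derivatives.

*The two folds.* At the $i$th passage through $Q$, let $U_i(\alpha,t)$ be the final abscissa of the incoming block. Let $V_i(\bar\alpha,\bar t)$ be the initial ordinate of the outgoing block. The passage is described by

$$\bar\alpha=Q_1(U_i,t),\qquad \Phi_i(\alpha,t,\bar t):=Q_2(U_i,t)-V_i\big(Q_1(U_i,t),\bar t\big)=0.$$

By (11),

$$
\Phi_i=Q_2(0,t)+O(\chi),\qquad \partial_\alpha\Phi_i=O(\lambda^n),\qquad \partial_{\bar t}\Phi_i=-\Lambda^{-n}(E+o(1)). \tag{12}
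$$

Choose centers $(\alpha_i,t_i)$, with $i$ taken modulo 2, by the equations

$$\partial_t\Phi_i(\alpha_i,t_i,t_{i+1})=0,\qquad \alpha_{i+1}=Q_1\big(U_i(\alpha_i,t_i),t_i\big).$$

The limiting equations are $\partial_tQ_2(0,t_i)=0$ and $\alpha_{i+1}=Q_1(0,t_i)$. Their solution $t_i=0$, $\alpha_i=1$ is nondegenerate. Hence the centers exist and lie within $O(\chi)$ of it.

The values $\phi_i=\Phi_i(\alpha_i,t_i,t_{i+1})$ satisfy

$$\phi_1=\mu+CU_T\lambda^l-V_T\Lambda^{-j}+o(\chi),\qquad \phi_2=\mu+o(\chi).$$

Consequently,

$$
\chi^{-1}(\phi_1,\phi_2)\to\big(\hat\mu+e^{r_1\hat\vartheta}-e^{r_2\hat\vartheta},\ \hat\mu\big), \tag{13}
$$

where $r_1=\partial_\vartheta\ln|\lambda|$ and $r_2=-\vartheta_*\partial_\vartheta\ln|\Lambda|$. The identity $\ln|\lambda|=-\vartheta\ln|\Lambda|$ gives $r_1-r_2=-\ln|\Lambda|\ne0$. So the limit in (13) is a local diffeomorphism at the origin.

*Rescaling.* Put

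$$\sigma=-E\Lambda^{-n}/D,\qquad t=t_i+\sigma s,\qquad \alpha=\alpha_i+n\sigma z,\qquad M_i=-\phi_i/(D\sigma^2).$$

By (12), the contribution of $z$ to $\Phi_i/\sigma^2$ is $O(n|\lambda\Lambda|^n)\to0$. Taylor expansion gives $\Phi_i=\phi_i+D\sigma^2(s^2+\bar s+o(1))$. Each passage therefore becomes

$$\bar z=O(1/n),\qquad \bar s=M_i-s^2+o(1)$$

on every bounded set. The composition of the two passages tends to (6).

It remains to check that $M_1,M_2$ are coordinates. The ratio of $D\sigma^2$ to its value at $\hat\mu=\hat\vartheta=0$ converges smoothly to a positive function, and $\sigma^2/\chi\to0$. By (13), a shrinking parameter domain is thus mapped diffeomorphically onto $[-3,3]^2$, and the derivatives of the inverse tend to zero. Convergence to (6) therefore holds jointly in $(z,s,M_1,M_2)$. The periods tend to infinity with $l$. ∎

### 3.6. Density of shrimps

Take a small parameter rectangle, in the coordinates $(\mu,\vartheta)$ of Section 3.4, throughout which the transverse homoclinic orbit persists. Let $\mathcal T$ be the set of its points at which $P$ has a quadratic homoclinic tangency unfolding with nonzero speed along the line $\vartheta=\text{const}$. At such a point, the splitting of that tangency and $\vartheta$ are local coordinates, so Lemma 5 applies.

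By (N), the closure $\overline{\mathcal T}$ contains an interval in every line $\vartheta=\text{const}$. For each closed interval $I$ with distinct rational endpoints, the set

$$\{\vartheta: I\times\{\vartheta\}\subset\overline{\mathcal T}\}$$

is closed. These countably many sets cover an interval, so one of them has interior by Baire's theorem. Thus $\mathcal N=\operatorname{int}\overline{\mathcal T}$ is nonempty, and Lemma 5 proves assertion 1.

The transverse homoclinic orbit gives a horseshoe by the Birkhoff–Smale theorem. For each integer $L$, the parameters with a hyperbolic stable cycle of period greater than $L$ form an open set. By assertion 1 it is dense in $\mathcal N$. Intersecting over $L$ proves assertion 3.

### 3.7. Transient chaos and basins of attraction

Let $M_*\in(1.75,1.76)$ solve $M(1-M)^2=1$. The critical point of $f(s)=M_*-s^2$ has period three, and $f$ maps $I=[-1.8,1.8]$ into its interior. The points of $I$ not attracted to this cycle form a compact, nowhere dense, uniformly expanding set $\Omega$ of positive entropy [20].

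At $M_1=M_2=M_*$, the map (6) is $(z,s)\mapsto(0,f^2(s))$, which has three attracting fixed points. Consider parameters near this point in a sufficiently accurate shrimp. The box $[-1,1]\times I$ is still trapping, and the three sinks persist.

By compactness, every orbit in the box that is not attracted to these sinks stays near $\{0\}\times\Omega$ after its first step. There the map expands a cone about the $s$-direction and contracts strongly in a transverse direction. The maximal invariant set there is hyperbolic and continues the inverse limit of $f^2|_\Omega$. It has positive entropy and contains a horseshoe.

The local unstable manifolds of this set have a definite length and are nearly parallel to the $s$-axis. Since $\Omega$ is nowhere dense, they all meet the basins of the sinks. Thus none of its basic sets is an attractor. For a $C^2$ diffeomorphism, the stable set of such a basic set has zero area [21, Theorem 4.11]. Almost every point of the box therefore converges to one of the three sinks.

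The flow and the smooth stable fibration in (F) carry this conclusion to an open subset of $\mathbb R^4$. It holds on an open part of every sufficiently accurate shrimp, and hence on an open and dense subset of $\mathcal N$. This proves assertion 4 and completes the proof of the theorem. ∎

In this open subset of phase space, solutions can follow the horseshoe for arbitrarily long times. Nevertheless, the three periodic basins are open and together have full measure, so there is no riddled basin there.

## 4. Conclusions

The four-curve endoskeleton observed numerically in [11] occurs infinitely often in the four-dimensional Chua model. Shrimps with this endoskeleton are dense in an open parameter set, where they coexist with horseshoes and transient chaos. The proof also identifies a role of $d$: however weak the feedback, it places a saddle and a fold in the return map of a figure-eight loop whose dynamics at $d=0$ is planar.

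The result is asymptotic. We have not computed $\eta$, and by (3) the set $\mathcal N$ lies where $a$ is small and $ab$ is close to $q$. The theorem therefore does not certify the particular windows, spirals or basins plotted in [11].
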